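\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\RR}{\mathbb R}
\newcommand{\RX}{\left]-\infty,+\infty\right]}
\newcommand{\To}{\rightrightarrows}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\gra}{gra}
\DeclareMathOperator{\inte}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\sffamily A short proof of the Borwein--Yao sum theorem\\
for a linear relation and a maximally monotone operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Borwein and Yao proved that, in every real Banach space, the sum of a
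maximally monotone linear relation $A$ and a maximally monotone operator $B$
is maximally monotone when $\dom A\cap\inte\dom B\neq\varnothing$.

We give a short, direct proof. Besides textbook convex and functional
analysis, it uses only Rockafellar's 1969 theorem on the interior of the
domain of one operator. No Fitzpatrick function and no earlier sum theorem
for monotone operators is needed. The same argument shows that $A+B$ is of
type (FPV).
\end{abstract}

\section{Introduction}

Let $X$ be a real Banach space, with closed unit ball $B_X$, dual $X^*$ and
duality product $\scal{\cdot}{\cdot}$. An operator $A\colon X\To X^*$ has
\emph{graph} $\gra A:=\{(x,x^*)\mid x^*\in Ax\}$ and \emph{domain}
$\dom A:=\{x\mid Ax\neq\varnothing\}$. A pair $(z,z^*)$ is
\emph{monotonically related to} a set $G\subseteq X\times X^*$ if
\[
\scal{x-z}{x^*-z^*}\geq0,\quad\forall (x,x^*)\in G.
\]
The operator $A$ is \emph{monotone} if every point of $\gra A$ is
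monotonically related to $\gra A$, and \emph{maximally monotone} if, in
addition, no other point is. It is a \emph{linear relation} if its graph is a
linear subspace. A maximally monotone $A$ is \emph{of type (FPV)} if,
whenever an open convex set $U$ meets $\dom A$, each point of $U\times X^*$
that is monotonically related to $\gra A\cap(U\times X^*)$ lies in $\gra A$.

For $S\subseteq X$, we write $\inte S$ and $\overline S$ for the norm interior
and closure, and $A(S):=\bigcup_{x\in S}Ax$. The function $\iota_S$ equals $0$
on $S$ and $+\infty$ elsewhere. A function $f\colon X\to[-\infty,+\infty]$ is
\emph{convex} if its epigraph is convex. Its domain is
$\dom f:=\{x\mid f(x)<+\infty\}$, and its \emph{lower semicontinuous hull} is
\[
\overline f(x):=\sup_{r>0}\ \inf_{\|a-x\|\leq r}f(a).
\]
As usual, $\inf\varnothing=+\infty$.

The basic result on the sum $A+B\colon x\mapsto Ax+Bx$ is the following.

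\begin{theorem}[Rockafellar's sum theorem]
\emph{(See \cite[Theorem~1]{Rock70}.)}
If $X$ is reflexive and the maximally monotone operators
$A,B\colon X\To X^*$ satisfy $\dom A\cap\inte\dom B\neq\varnothing$, then
$A+B$ is maximally monotone.
\end{theorem}

Whether reflexivity can be dropped was a long-standing question, to which the
recent preprints of Yang \cite{Yang} and Bo\c{t} \cite{Bot} give a negative
answer. It can be dropped when $A$ is a linear relation. Bauschke, Wang and Yao
\cite{BWY} proved this when $B$ is a normal cone operator, Yao \cite{Yao10}
when $B$ is a subdifferential, and Borwein and Yao \cite[Theorem~3.1]{BY} for
every maximally monotone $B$.

The proof in \cite{BY} rests on three substantial results: Voisei's
maximality criterion in terms of the Fitzpatrick function of $A+B$
\cite{Voi08}, a sum theorem of Voisei and Z\u{a}linescu \cite{VZ}, and Simons'
theorem that maximally monotone linear relations are of type (FPV)
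\cite[Theorem~46.1]{Si}. The result was later recovered from more general
theorems on operators of type (FPV) in \cite{BYFPV} and \cite{Yao14}. Both
proofs again use Voisei's criterion, together with long case analyses.
According to \cite[Section~1]{Yang}, Verona and Verona have also proved a sum
theorem for operators $A$ such that $A+N_C$ is maximally monotone for the
normal cone operator $N_C$ of each closed convex set $C$ whose interior meets
$\dom A$. We have not seen that proof. To apply it to a linear relation, one
needs the sum theorem of \cite{BWY} as an input.

The proof given here uses none of these results. We replace $A$ by the single
convex function $x\mapsto\inf\scal{x}{Ax}$, which turns the problem into a
variational inequality of Minty type for $B$. One estimate bounds $B$ on a
family of segments approaching the point under consideration. Connectedness
puts these segments inside $\dom B$, and a passage to the limit followed by
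the sandwich theorem yields the required element of $\gra(A+B)$.

Section~\ref{s:aux} states the three classical facts that we use and proves
two simple lemmas. Section~\ref{s:main} treats the variational inequality
(Proposition~\ref{p:minty}) and deduces the sum theorem
(Theorem~\ref{t:main}). The (FPV) property of the sum is obtained in
Section~\ref{s:more}.

\section{Auxiliary Results}\label{s:aux}

Our only input from Monotone Operator Theory is the first fact below.

\begin{fact}[Rockafellar]\label{f:rock}
\emph{(See \cite[Theorem~1]{Rock69}.)}
Let $B\colon X\To X^*$ be maximally monotone with
$D:=\inte\dom B\neq\varnothing$. Then $D$ is convex,
$\dom B\subseteq\overline D$, and each point of $D$ has a neighbourhood $V$
for which $B(V)$ is bounded.
\end{fact}

Like every open convex set, $D$ satisfies
\begin{equation}\label{e:seg}
sD+(1-s)\overline D\subseteq D,\quad\forall s\in\left]0,1\right].
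\end{equation}
The other two facts are standard forms of the Hahn--Banach theorem.

\begin{fact}[Fenchel--Moreau]\label{f:fm}
\emph{(See \cite[Proposition~2.2.5 and Theorem~2.3.4]{Zal}.)}
Let $f\colon X\to[-\infty,+\infty]$ be convex, with $\overline f$ finite at
some point. Then $f$ never takes the value $-\infty$, and
\[
\overline f(0)=\sup_{v^*\in X^*}\ \inf_{x\in X}\big(f(x)+\scal{x}{v^*}\big).
\]
\end{fact}

\begin{fact}[Sandwich theorem]\label{f:sand}
\emph{(This is Fenchel duality; see \cite[Theorem~1]{Rock66}.)}
Let $f,g\colon X\to\RX$ be convex with $f+g\geq0$, and let $g$ be bounded
above near some point of $\dom f$. Then there are $v^*\in X^*$ and
$\alpha\in\RR$ such that $-f\leq\scal{\cdot}{v^*}+\alpha\leq g$.
\end{fact}

The first lemma combines two well-known observations about $B$: its graph is
closed under bounded limits, and its nonempty values at boundary points of the
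domain are unbounded.

\begin{lemma}\label{l:B}
Let $B\colon X\To X^*$ be maximally monotone with
$D:=\inte\dom B\neq\varnothing$.
\begin{enumerate}
\item[\rm(i)] If $y_n^*\in By_n$, $y_n\to y$ and $(y_n^*)$ is bounded, then
$(y_n^*)$ has a weak$^*$ cluster point in $By$.
\item[\rm(ii)] If a segment $S$ meets $\dom B$ and $B(S)$ is bounded, then
$S\subseteq\dom B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): The Banach--Alaoglu theorem provides a weak$^*$ cluster point $y^*$. For
$(b,b^*)\in\gra B$ we have
$\scal{y-b}{y_n^*-b^*}\geq\scal{y-y_n}{y_n^*-b^*}\to0$, so
$\scal{y-b}{y^*-b^*}\geq0$. By maximality, $y^*\in By$.

(ii): Let $y\in S\cap\dom B$. If $y\notin D$, then Fact~\ref{f:rock} and
separation give $e^*\neq0$ with $\scal{y-b}{e^*}\geq0$ for all $b\in\dom B$.
By maximality, $By+\lambda e^*\subseteq By$ for all $\lambda\geq0$, which is
impossible since $By$ is bounded. Thus $S\cap\dom B=S\cap D$ is open in $S$.
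It is also nonempty, and closed by (i). As $S$ is connected, it equals $S$.
\end{proof}

The second lemma records what we need from the linearity of $A$. We assume only
that $\gra A$ is convex, because this property survives translation.

\begin{lemma}\label{l:A}
Let $A\colon X\To X^*$ be maximally monotone with convex graph, and set
\begin{equation}\label{e:f}
f(x):=\inf_{x^*\in Ax}\scal{x}{x^*},\quad\forall x\in X,
\end{equation}
so that $\dom f=\dom A$. Suppose that $f$ is bounded below near some point of
$\dom A$. Then $f$ is convex, takes its values in $\RX$, and satisfies
$\overline f(0)\leq0$.
\end{lemma}

\begin{proof}
For $(a,a^*),(b,b^*)\in\gra A$ and $t\in[0,1]$, we have
\begin{multline*}
t\scal{a}{a^*}+(1-t)\scal{b}{b^*}-\scal{ta+(1-t)b}{ta^*+(1-t)b^*}\\
=t(1-t)\scal{a-b}{a^*-b^*}\geq0.
\end{multline*}
So the duality product is convex on $\gra A$, and hence $f$ is convex. By
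assumption $\overline f$ is finite at some point, so Fact~\ref{f:fm} applies.
If $\overline f(0)>0$, that fact gives $v^*$ with $\scal{a}{a^*+v^*}>0$ for all
$(a,a^*)\in\gra A$. Then $(0,-v^*)\in\gra A$ by maximality, and substituting
this pair gives $0>0$.
\end{proof}

\begin{remark}
The convexity of the duality product on a monotone linear graph is a standard
tool. For its use together with convex duality, see \cite{PS,Voi06,BWY}.
\end{remark}

\section{Main Result}\label{s:main}

The main step is a version of the lemma of Minty and Browder
\cite{Minty,Browder}. As in their argument, we approach the base point, here
$0$, along a segment and divide by the parameter. However, we do not know in
advance that $0$ belongs to $\dom f$, or even to $\overline{\dom B}$.

\begin{proposition}\label{p:minty}
Let $B\colon X\To X^*$ be maximally monotone, and let $f\colon X\to\RX$ be
convex with $\dom f\cap\inte\dom B\neq\varnothing$ and $\overline f(0)\leq0$.
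Suppose that
\begin{equation}\label{e:minty}
f(y)+\scal{y}{y^*}\geq0,\quad\forall(y,y^*)\in\gra B.
\end{equation}
Then there exists $v^*\in B0$ such that $f+\scal{\cdot}{v^*}\geq0$ on $X$.
\end{proposition}

\begin{proof}
Set $D:=\inte\dom B$.

\emph{Step 1}: We show that
\begin{equation}\label{e:point}
\text{for each $x\in\dom f\cap D$ there is $x^*\in B0$ with }
f(x)+\scal{x}{x^*}\geq0.
\end{equation}
Fix such an $x$. By Fact~\ref{f:rock}, there are $\delta\in\left]0,1\right]$
and $M>0$ such that $x+2\delta B_X\subseteq\dom B$ and all elements of
$B(x+2\delta B_X)$ have norm at most $M$. Let
$\varepsilon\in\left]0,\delta\right]$. Since $\overline f(0)\leq0$, there is
$a_\varepsilon\in X$ with $\|a_\varepsilon\|\leq\varepsilon^2$ and
$f(a_\varepsilon)\leq\varepsilon^2$. We shall bound $B$ on the segment
\[
S_\varepsilon:=\{tx+(1-t)a_\varepsilon\mid\varepsilon\leq t\leq1\}.
\]

Let $y=tx+(1-t)a_\varepsilon$ with $\varepsilon\leq t\leq 1$, suppose that
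$y^*\in By$, and put $u:=y/t$. Convexity gives
$f(y)\leq tf(x)+\varepsilon^2\leq t(f(x)+\varepsilon)$. Hence, by the choice of
$a_\varepsilon$ and by \eqref{e:minty},
\begin{equation}\label{e:u}
\|u-x\|\leq\varepsilon\quad\text{and}\quad-\scal{u}{y^*}\leq f(x)+\varepsilon.
\end{equation}
For $e\in\delta B_X$ we have $u+e\in x+2\delta B_X$, so we may pick
$w^*\in B(u+e)$. As $u+e-y=(1-t)u+e$, the monotonicity of $B$ and \eqref{e:u}
yield
\[
\scal{e}{y^*}\leq\scal{(1-t)u+e}{w^*}-(1-t)\scal{u}{y^*}
\leq M(\|x\|+2)+|f(x)|+1.
\]
Taking the supremum over $e$, we obtain a bound independent of $t$ and
$\varepsilon$:
\begin{equation}\label{e:K}
\|y^*\|\leq K:=\delta^{-1}\big(M(\|x\|+2)+|f(x)|+1\big).
\end{equation}

Since $x\in S_\varepsilon\cap\dom B$, Lemma~\ref{l:B}(ii) now shows that
$S_\varepsilon\subseteq\dom B$. In particular, we can choose
$y_\varepsilon^*\in By_\varepsilon$ at the endpoint
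$y_\varepsilon:=\varepsilon x+(1-\varepsilon)a_\varepsilon$. By \eqref{e:u} and
\eqref{e:K},
\[
\|y_\varepsilon^*\|\leq K\quad\text{and}\quad
f(x)+\scal{x}{y_\varepsilon^*}\geq-(1+K)\varepsilon.
\]
Let $\varepsilon\downarrow0$ along a sequence. Then $y_\varepsilon\to0$, and
the cluster point $x^*\in B0$ given by Lemma~\ref{l:B}(i) satisfies
\eqref{e:point}.

\emph{Step 2}: We find one element of $B0$ that serves for all $x$. Fix
$x_0\in\dom f\cap D$. By \eqref{e:point}, $B0\neq\varnothing$, so
\[
g(x):=\iota_{\overline D}(x)+\sup_{x^*\in B0}\scal{x}{x^*}
\]
defines a convex function $g\colon X\to\RX$ with $g(0)=0$. Since $B$ is
monotone and $\dom B\subseteq\overline D$,
\begin{equation}\label{e:g}
g(b)\leq\scal{b}{b^*},\quad\forall(b,b^*)\in\gra B.
\end{equation}
Thus $g$ is bounded above near $x_0$, by Fact~\ref{f:rock}. By
\eqref{e:point}, $f+g\geq0$ on $D$. If $x\in\dom(f+g)$, then $x\in\overline D$,
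so \eqref{e:seg} and convexity give
\[
s(f+g)(x_0)+(1-s)(f+g)(x)\geq0,\quad\forall s\in\left]0,1\right].
\]
Letting $s\downarrow0$ shows that $f+g\geq0$ on all of $X$.

Fact~\ref{f:sand} provides $v^*$ and $\alpha$ with
$-f\leq\scal{\cdot}{v^*}+\alpha\leq g$. Then
$0\leq-\overline f(0)\leq\alpha\leq g(0)=0$, so $\alpha=0$ and
$f+\scal{\cdot}{v^*}\geq0$. Finally, \eqref{e:g} gives
$\scal{b}{b^*-v^*}\geq0$ for all $(b,b^*)\in\gra B$. Hence $v^*\in B0$ by
maximality.
\end{proof}

The theorem of Borwein and Yao \cite[Theorem~3.1]{BY} follows at once.

\begin{theorem}[Linear sum theorem]\label{t:main}
Let $A,B\colon X\To X^*$ be maximally monotone, where $A$ is a linear relation
and $\dom A\cap\inte\dom B\neq\varnothing$. Then the operator $A+B$ is
maximally monotone.
\end{theorem}

\begin{proof}
The sum is monotone. Let $(z,z^*)$ be monotonically related to $\gra(A+B)$.
Replace $A$ by $A(\cdot+z)-z^*$ and $B$ by $B(\cdot+z)$. This preserves maximal
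monotonicity, the condition on the domains and the convexity of $\gra A$, and
it reduces us to the case $(z,z^*)=(0,0)$.

Now $\scal{y}{a^*+y^*}\geq0$ whenever $a^*\in Ay$ and $y^*\in By$. In other
words, the function $f$ of \eqref{e:f} satisfies \eqref{e:minty}. By
\eqref{e:minty} and Fact~\ref{f:rock}, $f$ is bounded below near any point of
$\dom A\cap\inte\dom B$. Lemma~\ref{l:A} therefore allows us to apply
Proposition~\ref{p:minty}, which gives $v^*\in B0$ with
\[
\scal{a}{a^*+v^*}\geq f(a)+\scal{a}{v^*}\geq0,\quad\forall(a,a^*)\in\gra A.
\]
Since $A$ is maximally monotone, $-v^*\in A0$. Thus $0=-v^*+v^*\in(A+B)0$.
\end{proof}

\begin{remark}
Two ingredients of Step~1 are already present in \cite{BY}. One is the use of
segments joining a point of $\dom A\cap\inte\dom B$ to points of $\dom A$
near $z$. The other is the classical way of estimating $\|y^*\|$ by testing
monotonicity on a ball inside $\dom B$. In \cite{BY}, points of $\gra B$ over
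the segments come from the sum theorem of \cite{VZ}, and bounded and unbounded
sequences are then excluded separately. Here the uniform bound \eqref{e:K}
comes first, so connectedness suffices to produce such points and no unbounded
case arises. Step~2 then splits $z^*$ between $Az$ and $Bz$ directly, which
makes the criterion of \cite{Voi08} unnecessary.
\end{remark}

\section{Further Consequences}\label{s:more}

Proposition~\ref{p:minty} does not require $f$ to be lower semicontinuous, so
we may add to $f$ the indicator function of an open convex set. This gives the
second conclusion of \cite{BY}.

\begin{corollary}[The sum is of type (FPV)]\label{c:fpv}
Under the hypotheses of Theorem~\ref{t:main}, $A+B$ is of type (FPV).
\end{corollary}

\begin{proof}
By Theorem~\ref{t:main}, the sum is maximally monotone. Let $U$ be an open
convex set meeting $\dom A\cap\dom B$, and let $(z,z^*)\in U\times X^*$ be
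monotonically related to $\gra(A+B)\cap(U\times X^*)$. Translating as before,
we may take $(z,z^*)=(0,0)$. Move a point of $U\cap\dom A\cap\dom B$ slightly
towards a point of $\dom A\cap\inte\dom B$. By \eqref{e:seg}, this produces
$x_0\in U\cap\dom A\cap\inte\dom B$.

With $f$ as in \eqref{e:f}, the function $f+\iota_U$ satisfies
\eqref{e:minty}. Hence $f$ is bounded below near $x_0$, and Lemma~\ref{l:A}
applies to $f$. Since $f+\iota_U$ agrees with $f$ near $0$,
Proposition~\ref{p:minty} applies to $f+\iota_U$. It gives $v^*\in B0$ such
that $h:=f+\scal{\cdot}{v^*}\geq0$ on $U$. As $U$ is open, $\overline h\geq0$
on $U$, while $\overline h(0)=\overline f(0)\leq0$. So the convex function
$\overline h$ has a local, and therefore global, minimum at $0$, with value
$0$. Thus $h\geq0$ on $X$. As in the proof of Theorem~\ref{t:main}, we conclude
that $-v^*\in A0$ and $0\in(A+B)0$.
\end{proof}

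\begin{remark}
For $B=0$, Corollary~\ref{c:fpv} is Simons' theorem
\cite[Theorem~46.1]{Si}, one of the results on which the original proof
depends.
\end{remark}

\end{document}
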